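# In high dimensions the cube maximizes every intrinsic volume in John position

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $B$ be the Euclidean unit ball of $\mathbb R^n$, $\kappa_n$ its volume, and $Q=[-1,1]^n$. Write $V_k$ for the intrinsic volumes and $\mathcal W=\sum_kV_k$ for the Wills functional.

Alonso-Gutiérrez, Hernández Cifre and Yepes Nicolás [AHY, Theorem 1.3] proved that $\mathcal W(K)\le\mathcal W(Q)$ for every origin-symmetric convex body $K$ in John position. Alonso-Gutiérrez and Brazitikos [AB] extended this to sections and dilates. In particular,
$$\mathcal W(\lambda K)\le(1+2\lambda)^n\qquad(\lambda>0).\tag{1}$$
See [ABC, AS] for later work.

The termwise inequality $V_k(K)\le V_k(Q)$ is due to Ball [Ba] for $k=n-1,n$, and to Schechtman and Schmuckenschläger [SS] for $k=1$. The question for the other intrinsic volumes is recorded in [AHY, §3.3]. To my knowledge it has remained open for all $2\le k\le n-2$. Extracting a coefficient from (1) loses a factor of order $\sqrt{\min(k,n-k)}$. The recent bounds of Paouris and Pathak [PP] concern a different position and hold up to factors $C^k$.

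We settle the question in all sufficiently large dimensions.

**Theorem 1.** *There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $K\subset\mathbb R^n$ is an origin-symmetric convex body in John position, then*
$$V_k(K)\le V_k(Q)=2^k\binom nk\qquad\text{for every }1\le k\le n.$$
*Equality for one such $k$ forces $K$ to be a rotation of $Q$.*

Thus for $n\ge n_0$ inequality (1) holds coefficient by coefficient. The cube then also maximizes every parallel volume $\operatorname{vol}(K+tB)$, and hence every generalized Wills functional $\mathcal W_u(K;B)$ of [AHY]. Together with (1), the theorem gives $V_k(K)\le C\,V_k(Q)$ in all dimensions, with $C$ absolute. I have not computed $n_0$, and I do not prove the sharp inequality for $4\le n<n_0$.

The same paper proves that $\mathcal W$ is log-concave under Minkowski combinations, and $1/3$-concave in the plane [AHY, Theorem 1.4 and §4]. Our second, independent result gives the optimal exponent in every dimension.

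**Theorem 2.** *Let $n\ge2$ and $N>0$. Then $\mathcal W^{1/N}$ is concave on convex bodies in $\mathbb R^n$ if and only if*
$$N\ge N_n:=\Big(1-\frac{(n-1)\kappa_{n-1}^2}{n\kappa_n\kappa_{n-2}}\Big)^{-1}.$$
*Moreover $2n-2\le N_n\le2n-1$.*

### Reduction of Theorem 1

The letters $c,C$ denote positive absolute constants. Let $u_1,\dots,u_m$ be unit vectors and $c_i>0$, with $\sum c_i\,u_i\otimes u_i=\mathrm{Id}$. Then $\sum c_i=n$, and the geometric Brascamp–Lieb inequality [Ba] says that, for integrable $f_i\ge0$,
$$\int_{\mathbb R^n}\prod_i f_i(x\cdot u_i)^{c_i}\,dx\le\prod_i\Big(\int_{\mathbb R} f_i\Big)^{c_i}.\tag{BL}$$
From here through Section 6 we put
$$K=\{x:|x\cdot u_i|\le1\ \forall i\},\qquad b_j(L)=V_j(L)/V_j(Q),$$
$$\rho_{il}=u_i\cdot u_l,\qquad D_i=\sum_lc_l\rho_{il}^2(1-\rho_{il}^2),\qquad D=\sum_ic_iD_i.$$
Note that $\sum_lc_l\rho_{il}^2=1$. If $D=0$, then $K$ is a rotation of $Q$.

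**Proposition A.** *For each $\varepsilon>0$ there is $n(\varepsilon)$ such that, if $n\ge n(\varepsilon)$ and $b_k(K)\ge1$ for some $1\le k\le n$, then $D\le\varepsilon$.*

**Proposition B.** *There is an absolute $\varepsilon_0>0$ such that $0<D\le\varepsilon_0$ implies $b_k(K)<1$ for all $1\le k\le n$.*

By John's theorem, every symmetric body in John position lies in such a polytope $K$. For $k\ge1$, $V_k$ is strictly monotone on bodies with interior. So Theorem 1 follows, with $n_0=n(\varepsilon_0)$.

## 2. Integration by parts, one face dimension at a time

Let $L$ be an $n$-dimensional polytope. For a face $F$, possibly $L$ itself, let $N_F$ be its normal cone and $P_F$ the projection onto its direction space. Define
$$\langle\Phi\rangle_j=\sum_{\dim F=j}\int_F\int_{N_F}\Phi(F,y,z)\,e^{-\pi|z|^2}\,dz\,dy,$$
which is zero for $j\notin[0,n]$. Then $\langle1\rangle_j=V_j(L)$ [Sch, §4.2].

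For $\mu>0$ the cells $\mu F+N_F$ tile $\mathbb R^n$. Writing $X=\mu y+z$, we have $|z|=\operatorname{dist}(X,\mu L)$ and
$$\int_{\mathbb R^n}\Phi\,e^{-\pi|z|^2}dX=\sum_j\mu^j\langle\Phi\rangle_j.\tag{2}$$
For $\Phi=1$ this is Hadwiger's formula for $\mathcal W(\mu L)$.

Given a unit vector $u$, put
$$t=y\cdot u,\qquad s=z\cdot u,\qquad\tau=|P_Fu|^2.$$

**Lemma 3.** *Let $g(t,s)$ be $C^1$, with $g$ and $\nabla g$ of polynomial growth. For every integer $j$,*
$$\big\langle2\pi sg-(1-\tau)\,\partial_sg\big\rangle_j=\big\langle\tau\,\partial_tg\big\rangle_{j+1}.$$

*Proof.* Both $y$ and $z$ are Lipschitz functions of $X$. Inside each cell, $\partial_ut=\tau/\mu$, $\partial_us=1-\tau$ and $\partial_u|z|^2=2s$. Apply (2) to the identity $\int\partial_u(ge^{-\pi|z|^2})\,dX=0$ and compare powers of $\mu$. ∎

A subscript $i$ will indicate $u=u_i$, and we set
$$[\Phi]_j=\sum_ic_i\langle\Phi(t_i,s_i,\tau_i)\rangle_j.$$
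Lemma 3 also holds for $[\,\cdot\,]_j$. Taking the trace of $P_F$, and then $g=t$, gives
$$[\tau]_j=jV_j,\qquad[1-\tau]_j=(n-j)V_j,\qquad2\pi[ts]_j=(j+1)V_{j+1}.\tag{3}$$

We also use the Mills ratio
$$M(s)=2e^{\pi s^2}\int_s^\infty e^{-\pi v^2}dv=2\int_0^\infty e^{-2\pi sv-\pi v^2}dv\qquad(s\ge0).$$
It satisfies $M'=2\pi sM-2$ and $0\le1-M(s)\le2s$. Substituting $v/s$ for $v$ in the last integral shows that $sM(s)$ is increasing.

## 3. A dimension-free stability estimate

We use Barthe's transport proof of (BL) [Bar]. Böröczky and Hug [BH] earlier derived stability results from its determinant inequality. Here the constants must not depend on $n$.

**Lemma 4.** *Let $1\le h_i\le2$ with $\sum c_i(h_i-1)\le\eta$, and let $L=\{x:|x\cdot u_i|\le h_i\ \forall i\}$. Suppose that $\mathcal W(\lambda L)\ge e^{-\eta}(1+2\lambda)^n$ for some $\lambda\ge1$, or that $b_n(L)\ge e^{-\eta}$. Then $D\le C\eta e^{8\eta}$.*

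*Proof.* The second case follows from the first by letting $\lambda\to\infty$. Put
$$f(v)=e^{-\pi\lambda^2(|v|-1)_+^2},\qquad Z=\int f=2+1/\lambda,\qquad F(x)=e^{-\pi\lambda^2\operatorname{dist}(x,L)^2}.$$
Then $\int F\ge e^{-\eta}Z^n$. Since $\operatorname{dist}(x,L)^2\ge\sum c_i(|x\cdot u_i|-h_i)_+^2$, we have $F(x)\le\prod f(x\cdot u_i/h_i)^{c_i}$. Let $X$ have density $F/\int F$, and write $X_i=X\cdot u_i$.

*Transport.* Let $T$ be the odd increasing map with $T'e^{-\pi T^2}=f/Z$. The map $\Theta(x)=\sum c_iT(x\cdot u_i/h_i)u_i$ has the positive definite derivative
$$A=\sum c_i\gamma_i\,u_i\otimes u_i,\qquad\gamma_i=T'(x\cdot u_i/h_i)/h_i,$$
so it is injective. Also $|\Theta(x)|^2\le\sum c_iT(x\cdot u_i/h_i)^2$. With $\Lambda=\log\det A-\sum c_i\log\gamma_i$, we obtain
$$1\ge\int e^{-\pi|\Theta|^2}\det A\ge e^{-2\eta}\,\mathbb Ee^{\Lambda(X)}.$$
Hence $\mathbb E\Lambda\le2\eta$.

*The determinant.* Let $\varphi$ satisfy $|\varphi(a)-\varphi(b)|\le\min(1,|\log(a/b)|)$ for $a,b>0$. Let $a_\nu,e_\nu$ be the eigenvalues and orthonormal eigenvectors of $A$. Since $e^v-1-v\ge\frac13\min(1,v^2)$,
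$$\begin{aligned}\Lambda&=\sum_{i,\nu}c_i(u_i\cdot e_\nu)^2\Big(\frac{\gamma_i}{a_\nu}-1-\log\frac{\gamma_i}{a_\nu}\Big)\ge\frac13\sum_ic_i|\varphi(A)u_i-\varphi(\gamma_i)u_i|^2\\&=\frac13\sum_{i,l}c_ic_l\big(u_l\cdot\varphi(A)u_i-\varphi(\gamma_i)\rho_{il}\big)^2\ge\frac1{12}\sum_{i,l}c_ic_l\rho_{il}^2\big(\varphi(\gamma_i)-\varphi(\gamma_l)\big)^2.\end{aligned}$$
The last step symmetrizes in $i$ and $l$.

On $[0,1]$ we have $T'\ge1/3$, so $(\log T')'=2\pi TT'\ge2v/3$. For $v>1$ put $r=\lambda(v-1)$. Comparing tail integrals gives $T>r$ and $T'=\lambda M(T)/M(r)$. Hence $(\log T')'=2\pi(TT'-\lambda r)\ge0$ there.

We can therefore choose $\varphi$, constant on each side of $[T'(0),T'(1/2)]$, so that
$$\varphi(T'(v))=\psi(v):=\tfrac13\min(v^2,\tfrac14).$$
Then $|\varphi(\gamma_i)-\psi(X_i)|\le2(h_i-1)$, and so
$$\sum_{i,l}c_ic_l\rho_{il}^2\,\mathbb E\big(\psi(X_i)-\psi(X_l)\big)^2\le C\eta.\tag{4}$$

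*Anticoncentration.* Fix $i,l$ with $\rho_{il}^2<1$. Writing $\lambda X=\lambda y+z$ gives $|X_i|\le2+|s_i|$, and Lemma 3 with $g=s$ gives $\mathbb Es_i^2\le1/(2\pi)$. Thus $\mathbb P(|X_i|,|X_l|\le3)\ge1/2$. The density of $(X_i,X_l)$ is even and log-concave, hence nonincreasing along rays. Therefore
$$\mathbb P(|X_i|,|X_l|\le1/2)\ge1/72.$$

For a unit vector $\theta$ let $\ell_i=|P_{\theta^\perp}u_i|$. Apply (BL) on a translate of $\theta^\perp$, with weights $c_i\ell_i^2$. Using $f\le1$ and $\ell^2\log(1/\ell)\le(1-\ell^2)/2$, the integral of $F$ over this hyperplane is at most
$$\prod_{\ell_i>0}(Zh_i/\ell_i)^{c_i\ell_i^2}\le e^{\eta+1/2}Z^{n-1}.$$
So $X\cdot\theta$ has density at most $e^{2\eta}$.

With probability at least $1/144$ we thus have $|X_i|,|X_l|\le1/2$ and, for both signs, $|X_i\pm X_l|\ge ce^{-2\eta}|u_i\pm u_l|$. Hence
$$\mathbb E(\psi(X_i)-\psi(X_l))^2\ge ce^{-8\eta}(1-\rho_{il}^2).$$
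Inserting this in (4) proves the lemma. ∎

## 4. Consecutive intrinsic volumes

In this section $L=K$. Write $b_j=b_j(K)$ and $d_j=b_j-b_{j+1}$ for $0\le j<n$, and let $d_j^\pm$ be the positive and negative parts. For $\lambda>0$ put
$$p=\frac{2\lambda}{1+2\lambda},\qquad q=1-p,\qquad\beta_j=\binom njp^jq^{n-j},$$
$$\delta=\delta(\lambda)=1-\frac{\mathcal W(\lambda K)}{(1+2\lambda)^n}=\sum_j\beta_j(1-b_j).$$
Inequality (1) controls only this binomial average of the $b_j$. The next lemma shows that the $b_j$ vary slowly.

**Lemma 5.** *We have $0\le\delta\le1$ and the following bounds.*

(a) $\displaystyle\sum_j(j+1)\beta_{j+1}d_j^+=2\lambda\sum_j(n-j)\beta_jd_j^+\le(1+C\lambda+C\lambda^2)\,\delta$.

(b) *If $nq\ge1$ and $1\le w\le\lambda$, then* $\displaystyle\sum_j(n-j)\beta_jd_j^+\le C\big(w+\sqrt{nq/w}\big)$.

(c) *For $1\le k\le n$,* $\displaystyle\sum_{j<k}(n-j)\beta_jd_j^-\le\sqrt{\pi k\delta}$.

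*Proof.* For a sequence $(\alpha_j)$ put $\mathcal A(\alpha_j)=q^n\sum_{j\in\mathbb Z}\lambda^j\alpha_j$, and let $\mathcal S(\Phi)=\mathcal A([\Phi]_j)$. Then $\mathcal A(\alpha_{j\pm1})=\lambda^{\mp1}\mathcal A(\alpha_j)$ and $\mathcal A(V_j)=1-\delta$. Also
$$q^n\lambda^j\big(2(n-j)V_j-(j+1)V_{j+1}\big)=2(n-j)\beta_jd_j=\lambda^{-1}(j+1)\beta_{j+1}d_j.\tag{5}$$

*Step 1: quantities controlled by $\delta$.* Put
$$x=\lambda t+s,\qquad r=\operatorname{sgn}(x)(|x|-\lambda)_+,\qquad a=\lambda(1-t\operatorname{sgn}s).$$
Since $|t|\le1$, we have $0\le a\le2\lambda$ and $r=\operatorname{sgn}(s)(|s|-a)_+$. Define the nonnegative quantities
$$\Delta=s^2-r^2,\qquad H=s(s^3-r^3)/3.$$
If $|s|\le a$, then $\Delta=s^2$. Otherwise $\Delta\ge a|s|$ and $H\ge a|s|^3-a^2s^2$. In both cases, for every $w\ge0$,
$$s^2\Delta\le3H,\qquad a|s|^3\le H+2\lambda|s|\Delta,\qquad s^2\min(a,w)\le(|s|+w)\Delta.\tag{6}$$

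For $X=\lambda y+z$ we have $x_i=X\cdot u_i$ and $\sum c_ir_i^2=|z|^2-\sum c_i\Delta_i$. Applying (BL) to the probability density $qe^{-\pi r(x)^2}$ gives
$$\mathcal A\big(\langle e^{\pi\sum c_i\Delta_i}\rangle_j\big)\le1.$$
Hence $0\le\pi\mathcal S(\Delta)\le\delta\le1$.

Now use Lemma 3 with $g=(s^3-r^3)/3$, for which $\partial_sg=\Delta$ and $\partial_tg=-\lambda r^2$. Applying $\mathcal A$ gives $\mathcal S(\tau s^2)+2\pi\mathcal S(H)=\mathcal S(\Delta)$. Consequently
$$\pi\mathcal S(\tau s^2)+2\pi^2\mathcal S(H)\le\delta,\qquad\mathcal S\big((1+s^2)\Delta\big)\le C\delta.\tag{7}$$

*Step 2: proof of (c).* The function $J(s)=\operatorname{sgn}(s)(1-M(|s|))$ is $C^1$. It satisfies $2\pi sJ-J'=2\pi|s|-2$ and $0\le sJ\le2s^2$. Lemma 3 with $g=J$ gives
$$-4\pi[\tau s^2]_j\le[(1-\tau)(2\pi|s|-2)]_j\le0.\tag{8}$$
By (3) and (8), $(j+1)V_{j+1}-2(n-j)V_j\le2\pi[\tau|s|]_j$. By (5) and Cauchy–Schwarz, the sum in (c) is at most $\pi\sqrt{k\,\mathcal A(V_j)\,\mathcal S(\tau s^2)}$. By (7), this is at most $\sqrt{\pi k\delta}$.

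*Step 3: proof of (a).* Let $\phi$ be smooth, odd and nondecreasing, with $\phi(1)=1$. Put $G(t)=\int_t^1\phi\ge0$ and $\sigma=1-\phi(t)\operatorname{sgn}s$. Lemma 3, with $g=s|s|-s^2\phi(t)$ and with $g=sG(t)$, gives
$$2[(1-\tau)|s|\sigma]_j=2\pi[|s|^3\sigma]_j+[\tau s^2\phi']_{j+1},\qquad[\tau s\phi]_j\ge-2\pi[s^2G]_{j-1}.$$
Since $s\phi=(1-\tau)|s|-(1-\tau)|s|\sigma+\tau s\phi$, these relations and (8) yield
$$2(n-j)V_j\le2\pi[s\phi]_j+E_j,\tag{9}$$
where
$$E_j=4\pi[\tau s^2]_j+\pi[\tau s^2\phi']_{j+1}+2\pi^2[|s|^3\sigma]_j+4\pi^2[s^2G]_{j-1}\ge0.$$

Take $\phi(t)=t$. Then $\lambda\sigma=a$ and $\lambda G\le a$, so (6) and (7) give
$$\begin{aligned}\lambda\mathcal A(E_j)&\le(\pi+4\pi\lambda)\mathcal S(\tau s^2)+2\pi^2\mathcal S(a|s|^3)+4\pi^2\lambda\,\mathcal S(as^2)\\&\le(1+C\lambda+C\lambda^2)\delta.\end{aligned}$$
Together with (3), (5) and (9), this proves (a).

*Step 4: proof of (b).* Fix a smooth nondecreasing $\zeta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put
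$$\chi(x)=\operatorname{sgn}(x)\,\zeta\big((|x|-\lambda)/w\big),\qquad\phi(t)=\chi(\lambda t).$$
Now $\phi'\le C\lambda$, $\sigma\le C\min(a,1)$ and $\lambda G\le\min(a,w)$. So (6) and (7) give $\mathcal A(E_j)\le Cw$.

By monotonicity, $s\phi(t)\le s\chi(x)$. Lemma 3 gives
$$2\pi[s\chi(x)]_j=[(1-\tau)\chi'(x)]_j+\lambda[\tau\chi'(x)]_{j+1}.$$
Put $Y=\sum c_i\chi'(x_i)$. Since $2\lambda nq=np$, inequality (9) implies
$$\begin{aligned}\big(2(n-j)V_j-(j+1)V_{j+1}\big)_+\le{}&E_j+[(1-\tau)\chi']_j\\&+\lambda\langle|Y-2nq|\rangle_{j+1}+|np-j-1|\,V_{j+1}.\end{aligned}\tag{10}$$
We bound $\mathcal A$ of the last three terms.

The function $\chi'$ is supported where $r=0$, is at most $C/w$, and has integral $2$. For $|\theta|\le w$, (BL) applied to $qe^{-\pi r^2+\theta\chi'}$ therefore gives
$$\mathcal A\big(\langle e^{\theta(Y-2nq)}\rangle_j\big)\le e^{Cnq\theta^2/w}.$$
Taking $\theta=\pm\sqrt{w/(nq)}$ shows that $\mathcal A(\langle|Y-2nq|\rangle_j)\le C\sqrt{nq/w}$. In particular $\mathcal S(\chi')\le Cnq$.

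Next, for $|\theta|\le1$, the inequality $\delta(\lambda e^\theta)\ge0$ gives
$$\mathcal A\big(e^{\theta(j-np)}V_j\big)\le e^{-np\theta}(q+pe^\theta)^n\le e^{nq\theta^2}.$$
Taking $\theta=\pm(nq)^{-1/2}$ shows that the last term of (10) contributes at most $C\sqrt{nq}/\lambda\le C\sqrt{nq/w}$.

Finally, Lemma 3 with $g=s\chi'(x)$ gives
$$\mathcal S((1-\tau)\chi')=2\pi\mathcal S(s^2\chi')-\mathcal S(s\chi'').$$
On the support of $\chi'$ we have $s^2=\Delta$. Since $\chi'\ge0$, Taylor's formula gives $(\chi'')^2\le2\|\chi'''\|_\infty\chi'\le Cw^{-3}\chi'$. By Cauchy–Schwarz,
$$\mathcal S((1-\tau)\chi')\le C+C\sqrt{nq/w^3}.$$
Now (5) and (10) give (b). ∎

Regard $\delta$ as a function of $p$. By (a), for $\lambda\le1$,
$$p\,\frac{d\delta}{dp}=\sum_j(j+1)\beta_{j+1}d_j\le(1+Cp)\delta.$$
Integrating up to $\lambda=1$ gives
$$\delta(1)\le C\,\delta(\lambda)/p\qquad(0<\lambda\le1).\tag{11}$$

## 5. Proof of Proposition A

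Consider a sequence of examples with $n\to\infty$ and $b_k\ge1$. It suffices to show that $D\to0$ along a subsequence. Put $\ell=n-k$. After passing to a subsequence, one of the following cases holds.

### Case 1: $k/n\to0$

Take $p=k/n$. Since $b_k\ge1$,
$$\delta\le\sum_j\beta_j(b_k-b_j)\le\sum_{j\ge k}d_j^+\sum_{l>j}\beta_l+\sum_{j<k}d_j^-\sum_{l\le j}\beta_l.$$
For $l\ge k+1$ we have $\beta_{l+1}/\beta_l\le k/(k+2)$. So for $j\ge k$,
$$\sum_{l>j}\beta_l\le\frac{k+2}2\,\beta_{j+1}\le\frac34(j+1)\beta_{j+1}.$$
For $j<k$, log-concavity of $(\beta_l)$ and Stirling's formula give
$$\sum_{l\le j}\beta_l\le\beta_j/\beta_k\le C\sqrt k\,\beta_j.$$
Parts (a) and (c) of Lemma 5 now yield
$$\delta\le\tfrac34(1+Cp)\,\delta+Cp\sqrt\delta.$$
As $p\to0$, this forces $\delta\le Cp^2$. By (11), $\delta(1)\le Cp\to0$. Lemma 4 gives $D\to0$.

### Case 2: $k/n\ge p_0>0$ and $\ell\to\infty$

Again take $p=k/n$, so that $nq=\ell$. Use Lemma 5(a) if $\lambda\le\ell^{1/3}$, and Lemma 5(b) with $w=\ell^{1/3}$ otherwise. Either way,
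$$\sum_j(n-j)\beta_jd_j^+\le C(p_0)\,\ell^{1/3}.$$

Fix $\omega>1$. On the interval $k\le j\le k+2\omega\sqrt\ell$, Stirling's formula gives $(n-j)\beta_j\ge c(\omega,p_0)\sqrt\ell$ for large $\ell$. The sum of $d_j^+$ over this interval is therefore $O(\ell^{-1/6})$. Thus $b_j\ge1-o(1)$ throughout the interval.

Let $\lambda'$ correspond to $p'=(k+\omega\sqrt\ell)/n$. The associated binomial distribution has variance at most $\ell$, so Chebyshev's inequality gives $\delta(\lambda')\le\omega^{-2}+o(1)$. By (11),
$$\delta(\max(1,\lambda'))\le C(p_0)\,\omega^{-2}+o(1).$$
Since $\omega$ is arbitrary, Lemma 4 gives $D\to0$.

### Case 3: $\ell$ is constant

Implied constants may now depend on $\ell$. For any convex body $L\supset B$, monotonicity of mixed volumes gives
$$b_j(L)\le2^{n-j}\kappa_{n-j}^{-1}\,b_n(L).\tag{12}$$
So $b_n(K)$ is bounded below, and Lemma 4 gives $D=O(1)$.

Relax the constraints by setting
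$$K_\theta=\{x:|x\cdot u_i|\le1+\theta\sqrt{D_i}\ \ \forall i\}.$$
For $0\le\theta\le n^{-3/4}$ we have $\sum c_i\theta\sqrt{D_i}\le\theta\sqrt{nD}=o(1)$. By (BL) and (12), the nondecreasing functions $b_j(K_\theta)$, $k\le j\le n$, are $O(1)$ on this interval. Hence there is a $\theta\in(0,n^{-3/4})$ at which all of them are differentiable with derivative $O(n^{3/4})$. Put $L=K_\theta$ and use the notation of Section 2 for $L$.

For a convex body $Z$ with support function $h_Z$, the first variation formula reads
$$\frac d{d\epsilon}\Big|_{0+}V_{j+1}(L+\epsilon Z)=2\pi\langle h_Z(z)\rangle_j.$$
Indeed, both sides are dimensional multiples of $\int h_Z\,dS_j(L,\cdot)$ [Sch, §§4.2, 5.1], and by (3) they agree when $Z=L$.

For $R>0$ we have $(1-\epsilon)L+\epsilon K_R\subset K_{\theta+\epsilon R}$. Differentiating gives, for $k\le j<n$,
$$\frac{2\pi\langle h_{K_R}(z)\rangle_j}{2(n-j)V_j(Q)}\le b_{j+1}(L)+O(Rn^{-1/4}).\tag{13}$$

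We next bound the left side from below. If $|\alpha_l|\le1$ and $\sum c_l\alpha_l^2\le R^2$, then $\sum c_l\alpha_lu_l\in K_R$, because
$$\sum_lc_l|\alpha_l\rho_{il}|\le1+\sum_lc_l|\alpha_l\rho_{il}|(1-|\rho_{il}|)\le1+R\sqrt{D_i}.$$
Take $\omega=n^{1/10}$ and $R=\omega^2$. The choice $\alpha_l=\tanh(\omega s_l)$ is allowed when $|z|\le\omega$. Hence
$$h_{K_R}(z)\ge\sum_lc_ls_l\tanh(\omega s_l)-|z|^4/\omega.$$
This also holds for $|z|>\omega$, where the right side is negative. In polar coordinates, $\langle|z|^4\rangle_j=O(V_j(L))$.

Let $\psi(s)=\omega/\cosh^2(\omega s)$ and $\bar\psi=\int\psi e^{-\pi s^2}ds=2-o(1)$. Since $\psi$ decreases in $|s|$, the bounded function
$$J(s)=e^{\pi s^2}\int_0^s(\psi(v)-\bar\psi)e^{-\pi v^2}dv$$
satisfies $sJ\ge0$. Lemma 3, with $g=\tanh(\omega s)$ and then with $g=J$, gives
$$2\pi[s\tanh(\omega s)]_j=[(1-\tau)\psi]_j=\bar\psi\,[1-\tau]_j+2\pi[\tau sJ]_j\ge\bar\psi\,(n-j)V_j(L).$$

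Thus (13) yields $b_{j+1}(L)\ge b_j(L)-o(1)$. Since $b_k(L)\ge b_k(K)\ge1$, we get $b_n(L)\ge1-o(1)$. Lemma 4, applied to $L$, gives $D\to0$. ∎

## 6. Proof of Proposition B

We will write $K$ as a slightly distorted subset of the cube. The loss from cutting the cube is of first order, and the gain from distorting it is of second order.

### 6.1 Cutting the cube

Let $0<\gamma\le1$. Call $w\in\mathbb R^n$ *$\gamma$-cutting at $j$* if
$$\mathbb P\Big(w\cdot e_j+\sum_{l\ne j}(w\cdot e_l)\,\xi_l\ge\gamma|w|\Big)\ge\gamma$$
whenever the $\xi_l$ are independent and each is uniform on $[-1,1]$ or on $\{\pm1\}$. This property is preserved by multiplying $w$ by a nonnegative number.

**Lemma 6.** *Let $w_j$ be $\gamma$-cutting at $j$ for $j=1,\dots,n$, and put*
$$L=\{y\in Q:|y_j+w_j\cdot y|\le1\ \forall j\}.$$
*If $\epsilon=\sum|w_j|$ is small enough in terms of $\gamma$, then $b_k(L)\le1-c(\gamma)\,\epsilon k/n$ for $1\le k\le n$.*

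*Proof.* Let $I$ be a $k$-subset of the coordinates and $F$ a $k$-face of $L$. The map $(y,z)\mapsto(y_I,z_{I^c})$ on $F\times N_F$ has Jacobian $J_{F,I}^2$, where $J_{F,I}$ is the Jacobian of the projection of $F$ to $\mathbb R^I$. By Cauchy–Binet, $\sum_IJ_{F,I}^2=1$.

For fixed $I$, the relative interiors of different cells have disjoint images. Indeed, equal images give $(y-y')\cdot z+(y'-y)\cdot z'=0$. Both terms are nonnegative, so $y'$ lies in the face exposed by $z$, and the two faces coincide.

Choose $I$ uniformly, $\xi_I$ uniformly in $[-1,1]^I$, and $g\in\mathbb R^{I^c}$ with density $e^{-\pi|g|^2}$. Set $U=e^{-\pi|z_I|^2}$ if $(\xi_I,g)$ is the image of some $(y,z)$, and $U=0$ otherwise. A change of variables gives
$$b_k(L)=\mathbb EU.$$

Put $\xi_l=\operatorname{sgn}g_l$ for $l\notin I$, and write $\epsilon_l=|w_l|$ and $\theta=\gamma^2/32$. Fix $I$ and $j\in I$ with $\epsilon_j>0$. Let $\xi'$ be $\xi$ with its $j$th coordinate replaced by $0$, and let $\sigma_l=|w_l\cdot\xi'|+\epsilon_l$. Consider the following conditions, none of which involves $\xi_j$:

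1. $w_{jj}+w_j\cdot\xi'\ge\gamma\epsilon_j$.
2. $\sum_{l\notin I}(\theta|w_{jl}|/\epsilon_j-|g_l|)_+\le\theta\gamma/8$.
3. $\sum_l\sigma_l\le1$, $\ \sum_{l\notin I}|g_l|\sigma_l\le\theta\gamma/8$, and $|\xi_l|\le1-\sigma_l$ for $l\in I\setminus\{j\}$.

Condition 1 has probability at least $\gamma$. Since $\mathbb E(b-|g_l|)_+\le b^2$, Condition 2 fails with probability at most $8\theta/\gamma=\gamma/4$.

For Condition 3, note that $\mathbb E\sigma_l\le2\epsilon_l$ and that $|g_l|$ is independent of $\xi$. Also, for $l\in I\setminus\{j\}$, $\sigma_l$ is at most $|w_l\cdot\xi'-w_{ll}\xi_l|+2\epsilon_l$, which is independent of $\xi_l$ and has mean at most $3\epsilon_l$. So Condition 3 fails with probability at most $C(\gamma)\epsilon\le\gamma/4$.

Let $\mathcal E_j$ be the event that all three conditions hold and $\xi_j\ge1-\gamma\epsilon_j/4$. Then
$$\mathbb P(\mathcal E_j\mid I)\ge\gamma^2\epsilon_j/16,\qquad\mathbb P(\mathcal E_j\cap\mathcal E_l\mid I)\le\gamma^2\epsilon_j\epsilon_l/64\quad(j\ne l).$$
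By Bonferroni's inequality and averaging over $I$, some $\mathcal E_j$ occurs with probability at least $\gamma^2\epsilon k/(32n)$. It remains to show that $U\le1-c(\gamma)$ on $\mathcal E_j$.

Suppose that $\mathcal E_j$ occurs and the preimage $(y,z)$ exists. For $v\in Q$ put
$$\operatorname{cost}(v)=\sum_{l\notin I}|g_l||v_l-\xi_l|=\sum_{l\notin I}(|g_l|-g_lv_l).$$
The constraint $y_j+w_j\cdot y\le1$, Condition 1 and the bound on $\xi_j$ imply
$$\sum_{l\notin I}|w_{jl}||y_l-\xi_l|\ge\gamma\epsilon_j/2.$$
As $|y_l-\xi_l|\le2$, Condition 2 then gives $\operatorname{cost}(y)\ge\theta\gamma/4$.

Define $y'_l=\xi'_l$ for $l\in I$, and $y'_l=(1-\sigma_l)\xi_l$ otherwise. By Condition 3, $|y'-\xi'|\le1$. Hence $|w_l\cdot y'|\le\sigma_l$ and $|y'_l|\le1-\sigma_l$ for every $l$. So $y'\in L$, and $\operatorname{cost}(y')\le\theta\gamma/8$.

Since $z$ is normal to $L$ at $y$,
$$0\le z\cdot(y-y')=z_j\xi_j-\operatorname{cost}(y)+\operatorname{cost}(y').$$
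Thus $|z_j|\ge\theta\gamma/8$, which gives $U\le1-c(\gamma)$. ∎

### 6.2 Finding a nearby cube

From now on $D>0$ is smaller than a suitable absolute constant. Put $\eta=10^{-3}$. Call $i$ *good* if $D_i\le\eta$, and *bad* otherwise. The total weight $\beta=\sum_{\rm bad}c_i$ is at most $D/\eta$.

The function $\Gamma(x)=x(1-x)$ is 1-Lipschitz on $[0,1]$, and $|\rho_{i'l}^2-\rho_{i'i}^2|\le\sqrt{1-\rho_{il}^2}$. Hence
$$D_{i'}\ge\sum_lc_l\rho_{il}^2\,\Gamma(\rho_{i'l}^2)\ge\Gamma(\rho_{ii'}^2)-\sqrt{D_i}.$$
So any two good indices satisfy $\rho^2\le0.04$ or $\rho^2\ge0.96$. The second relation is therefore an equivalence relation. Let its classes be $S_1,\dots,S_N$, and change signs of the $u_i$ so that $\rho>0$ within each class.

Put $m_j=\sum_{i\in S_j}c_i$. For $i\in S_j$, the identity $\sum_lc_l\rho_{il}^2=1$ gives
$$|1-m_j|\le2D_i+\sum_{l\ \rm bad}c_l\rho_{il}^2\le\tfrac12.$$
Multiplying by $c_i$ and summing gives $\sum m_j|1-m_j|\le2D+\beta$. Since $\sum m_j=n-\beta$, we get $|N-n|\le CD$. Thus $N=n$.

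Define
$$a_j=\frac1{m_j}\sum_{i\in S_j}c_iu_i,\qquad v_j=\sum_{i\in S_j}c_i|u_i-a_j|^2,\qquad\mathcal V=\beta+\sum_jv_j.$$
We have $v_j=m_j(1-|a_j|^2)=m_j^{-1}\sum_{i,l\in S_j}c_ic_l(1-\rho_{il})$, so $\mathcal V\le CD$.

The matrix $\mathrm{Id}-\sum m_j\,a_j\otimes a_j$ is positive semidefinite with trace $\mathcal V$. Hence the numbers $m_j|a_j|^2$ are at most $1$ and sum to $n-\mathcal V$. It follows that $\sum|1-m_j|\le2\mathcal V$ and, in trace norm,
$$\Big\|\mathrm{Id}-\sum_ja_j\otimes a_j\Big\|_1\le3\mathcal V.$$
If $\mathcal V=0$, all the $u_i$ belong to one orthonormal basis and $D=0$. So $\mathcal V>0$.

Let $A$ be the inverse of the matrix with rows $a_j$. After rotating $K$ we may assume that $A$ is positive definite. Then
$$Aa_j=e_j,\qquad\|A-\mathrm{Id}\|_1\le3\mathcal V,\qquad A^{-1}K\subset Q,$$
and $|y\cdot Au_i|\le1$ on $A^{-1}K$.

### 6.3 Finding the cuts

We construct vectors $w_j$ that are $\gamma$-cutting at $j$ for an absolute $\gamma$, and satisfy
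$$\sum_j|w_j|\ge\tfrac12\sqrt{\mathcal V},\qquad|y_j+w_j\cdot y|\le1\ \text{ on }A^{-1}K.\tag{14}$$

*Suppose there is no bad index.* Choose $i\in S_j$ maximizing $r_j=|u_i-a_j|$, and put $w_j=Au_i-e_j$. Then $|w_j|=(1+O(\mathcal V))r_j$ and $\mathcal V\le2\sum r_j^2$, so (14) holds.

We have $r_j\le0.21$ and $0\le1-|a_j|^2\le r_j^2$, whence $|(u_i-a_j)\cdot a_j|\le r_j^2/2$. Thus
$$|w_{jj}|=|(u_i-a_j)\cdot A^2a_j|\le|w_j|/8.$$
The symmetric variable $S=\sum_{l\ne j}w_{jl}\xi_l$ has $\mathbb ES^2\ge|w_j|^2/4$ and $\mathbb ES^4\le3(\mathbb ES^2)^2$. The Paley–Zygmund inequality gives $\mathbb P(S\ge|w_j|/4)\ge3/32$. So $\gamma=3/32$ works.

*Suppose $i$ is bad.* Put $b=\pm Au_i$, with the sign chosen so that $b\cdot e_1\ge0$. By Jensen's inequality,
$$m_j(u_i\cdot a_j)^4\le\sum_lc_l\rho_{il}^4<1-\eta.$$
Put $\eta'=\eta/20$. For small $\mathcal V$ we obtain $\|b\|_\infty\le1-4\eta'$ and $1-\eta'\le|b|^2\le2$.

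For either distribution of $\xi_l$,
$$\Psi(x):=\log\frac{\sinh x}x\le\log\mathbb Ee^{x\xi_l}\le x^2/2.$$
We have $\Psi(x)\ge(1-\eta')|x|$ for large $|x|$, and $\Psi(x)\ge cx^2$ on the remaining bounded interval. So, for a large absolute $\omega$,
$$\Psi(\omega x)\ge\omega x^2\,\frac{1-\eta'}{1-4\eta'}\qquad(|x|\le1-4\eta').$$
Therefore $\mathbb Ee^{\omega b\cdot\xi}\ge e^{\omega(1+2\eta')}$, while $\mathbb Ee^{2\omega b\cdot\xi}\le e^{4\omega^2}$. Paley–Zygmund gives $\mathbb P(b\cdot\xi\ge1+\eta')\ge c$.

Since $b\cdot e_1\ge0$, the vector $w_1=b-e_1$ is $\gamma$-cutting at $1$ for an absolute $\gamma$. Also $|w_1|\ge4\eta'$. Taking $w_j=0$ for $j>1$ gives (14).

### 6.4 Conclusion

Scale the $w_j$ down so that $\sum|w_j|=\frac12\sqrt{\mathcal V}$. The constraints in (14) remain valid because $A^{-1}K\subset Q$. Lemma 6 gives a polytope $L$ with
$$A^{-1}K\subset L\subset Q,\qquad b_k(L)\le1-c\,\frac kn\sqrt{\mathcal V}.$$

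Let $\alpha_\nu$ be the eigenvalues of $A$. Let $\Xi$ be a random matrix, diagonal in the same basis, with independent entries. Its $\nu$th entry is $1+\operatorname{sgn}(\alpha_\nu-1)$ with probability $|\alpha_\nu-1|$, and is $1$ otherwise. Then $\mathbb E\Xi=A$ and $\mathbb P(\Xi=\mathrm{Id})\ge1/2$.

Varying one entry of $\Xi$ moves $\Xi L$ along a shadow system, and intrinsic volumes are convex along shadow systems [Sh]. Jensen's inequality, applied one entry at a time, gives
$$b_k(K)\le b_k(AL)\le\mathbb E\,b_k(\Xi L)\le\mathbb E\,b_k(\Xi Q)-\tfrac12\big(1-b_k(L)\big).$$

We have $V_k(\Xi Q)=2^k\sum_{|I|=k}|\bigwedge_{l\in I}\Xi e_l|$. The inequalities of Hadamard, Maclaurin and Cauchy–Schwarz yield
$$b_k(\Xi Q)\le(\operatorname{tr}\Xi^2/n)^{k/2}\le e^{3kZ/(2n)},$$
where $Z$ counts the entries of $\Xi$ equal to $2$. By independence, the expectation is at most $1+C\mathcal Vk/n$. Altogether,
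$$b_k(K)\le1+\frac kn\big(C\mathcal V-c\sqrt{\mathcal V}\big)<1.$$
This proves Proposition B, and with it Theorem 1. ∎

## 7. Proof of Theorem 2

Put $r_i=(i+1)\kappa_{i+1}\kappa_{i-1}/(i\kappa_i^2)$, so that $N_{i+1}=1+1/(r_i-1)$. We have $r_1=\pi/2$, $r_ir_{i+1}=(i+1)/i$ and $r_i\to1$. The numbers $q_i=2ir_i/(2i+1)$ tend to $1$ and satisfy
$$\frac{q_{i+2}}{q_i}=\frac{2i^3+9i^2+12i+4}{2i^3+9i^2+12i+5}<1.$$
Hence $r_i\ge1+1/(2i)$, and the product relation gives $r_i\le1+1/(2i-1)$. So $2i\le N_{i+1}\le2i+1$. In particular $N_{i+1}\ge N_i+1$.

*Necessity.* Concavity of $\mathcal W(tB)^{1/N}$ at $t=0$ requires $1-1/N\ge2V_2(B)/V_1(B)^2=1/r_{n-1}$. This says $N\ge N_n$.

*Sufficiency.* It is enough to treat $N=N_n$.

If $n=2$, then $\mathcal W(K)=u^2+1-\pi/4$, where $u=\operatorname{vol}(K+B/2)^{1/2}\ge\sqrt\pi/2$. By the Brunn–Minkowski inequality, $u$ is concave in $K$. Since $1-1/N=2/\pi$, the function $(u^2+1-\pi/4)^{1/N}$ is increasing and concave for $u\ge\sqrt\pi/2$. This settles $n=2$.

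Now let $n\ge3$, so that $\alpha=N-n-1\ge0$. Put
$$\gamma_j=\frac{\Gamma(N-j+1)}{(n-j)!\,\kappa_{n-j}}\qquad(0\le j\le n),$$
where $\Gamma$ is now the Gamma function. For $1\le j<n$, the bound $N-j+1\ge N_{n-j+1}$ gives
$$\frac{\gamma_{j-1}\gamma_{j+1}}{\gamma_j^2}=\frac{N-j+1}{(N-j)\,r_{n-j}}\le1.\tag{15}$$

We use three results of Brändén and Huh [BrH, §§2 and 4.1].

- A form of degree $n$ with nonnegative coefficients is Lorentzian exactly when its support is M-convex and each partial derivative of order $n-2$ has at most one positive eigenvalue.
- Lorentzian forms are log-concave on the positive orthant. By homogeneity, they are then $1/n$-concave there.
- Volume polynomials of convex bodies are Lorentzian.

For convex bodies $K,L$, start from the volume polynomial
$$\operatorname{vol}(xK+yL+sB)=\sum_j\kappa_{n-j}V_j(xK+yL)\,s^{n-j}.$$
Multiply its $j$th term by $\gamma_j$ and call the result $P(x,y,s)$. The support is unchanged. Up to a positive factor and a rescaling of $s$, each quadratic derivative changes only by having its $s^2$ coefficient multiplied by a ratio (15). This cannot create another positive eigenvalue. So $P$ is Lorentzian.

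By the beta integral,
$$\mathcal W((1-\lambda)K+\lambda L)=\frac1{\Gamma(\alpha+1)}\int_0^1P(1-\lambda,\lambda,s)\,(1-s)^\alpha\,ds.$$
By Hölder's inequality, the integrand is $1/(n+\alpha)$-concave in $(\lambda,s)$. By the Borell–Brascamp–Lieb inequality, the integral is $1/(n+\alpha+1)$-concave in $\lambda$. Since $n+\alpha+1=N$, the proof is complete. ∎
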